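\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ot}{\otimes}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Non-free tensors from triangular matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-3em}

\begin{abstract}
A tensor is free if, in suitable bases, no two of its non-zero entries lie on a line parallel to a coordinate axis. Van den Berg, Christandl, Lysikov, Nieuwboer, Walter and Zuiddam found an explicit non-free tensor in $\C^n\ot\C^n\ot\C^n$ for each $n\geq3$, using moment polytopes and a gradient flow. We give a short, self-contained proof of their theorem by linear algebra. The proof is valid over every field.

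We write the tensor as a triangular matrix of linear forms. A counting argument shows that in any coordinates in which the support is free, each diagonal entry of the original matrix must be a multiple of a single variable. This is impossible, because these entries are pairwise non-proportional and yet linearly dependent.
\end{abstract}

\section{Introduction}

A tensor $S\in\F^a\ot\F^b\ot\F^c$ over a field $\F$ is an array $(S_{i,j,k})$, and its \emph{support} is the set of positions of its non-zero entries. Two tensors are \emph{equivalent} if they lie in the same orbit of $\GL_a\times\GL_b\times\GL_c$. A support is \emph{free} if no two of its elements differ in exactly one coordinate, and a tensor is \emph{free} if it is equivalent to one with free support.

Over $\C$, counting dimensions shows that almost no tensor of format $n\times n\times n$ is free once $n\geq4$ \cite{CVZ,CGLVW}. To prove that a given tensor is not free, however, one must exclude all changes of bases. The first explicit examples are due to van den Berg, Christandl, Lysikov, Nieuwboer, Walter and Zuiddam~\cite{nonfree}.

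\subsubsection*{Main results}

We give an elementary proof of the following theorem. For $\F=\C$ it is the main result of that paper \cite[Thm.~1.1]{nonfree}.

\begin{theorem}\label{thm:main}
Let $\F$ be any field and let $n\geq3$. Then
\[
T=\sum_{k=1}^{n-1}e_1\ot e_n\ot e_k+\sum_{i=2}^{n}e_i\ot e_{n+1-i}\ot e_{n+1-i}+\sum_{i=1}^{n-1}e_i\ot e_{n-i}\ot e_n
\]
is a non-free element of $\F^n\ot\F^n\ot\F^n$. Moreover, among the tensors that vanish outside
\[
\Gamma_n=\{(i,j,k)\in[n]^3\mid i+j=n+1,\ k<n\}\cup\{(i,j,n)\in[n]^3\mid i+j=n\},
\]
a generic one is equivalent to $T$, and so is non-free as well.
\end{theorem}

Here ``generic'' refers to a non-empty Zariski-open set, which we specify in the proof. After reversing the first basis, $T$ can be displayed as the matrix of linear forms
\begin{equation}\label{eq:MT}
M_T=\begin{bmatrix}
x_1&x_n&&&\\
&x_2&x_n&&\\
&&\ddots&\ddots&\\
&&&x_{n-1}&x_n\\
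&&&&x_1+\dots+x_{n-1}
\end{bmatrix}.
\end{equation}
The obstruction to freeness is the linear relation among the diagonal entries:

\begin{theorem}\label{thm:criterion}
Let $M$ be an upper triangular $n\times n$ matrix of linear forms on $\F^m$ whose diagonal entries $\ell_1,\dots,\ell_n$ are non-zero and pairwise non-proportional. Suppose that there is a point $q\in\F^m$ at which every $\ell_j$ vanishes and no superdiagonal entry $M_{j,j+1}$ does. If the tensor given by $M$ is free, then $\ell_1,\dots,\ell_n$ are linearly independent.
\end{theorem}

The proof in \cite{nonfree}, which is the only earlier one we know of, reduces arbitrary basis changes to unitary ones. That reduction uses the convergence of a gradient flow and a uniqueness theorem from geometric invariant theory \cite{Ness,GRS}. To apply it, the authors bound the moment polytope of $T$ by a theorem of Franz~\cite{Franz}, and then realize its minimum-norm point by a Schur--Horn construction and a series of estimates. Our proof needs none of these steps. Beyond linear algebra, it uses only unique factorization of polynomials. We do not reprove the reduction itself, or the non-freeness of the second $3\times3\times3$ example in \cite{nonfree}.

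Some ideas below have precedents. The normalization of a generic tensor supported on $\Gamma_n$ follows the elementary argument of \cite[Sec.~5.3]{nonfree}. We exploit the absence of cancellation in a free support, a property close to the one that makes the moment map diagonal in the work of Sjamaar~\cite{Sjamaar} and Franz~\cite{Franz}. Our induction shows that free bases must be adapted to an intrinsic flag. Lauret and Will~\cite{LW} use the lower central series in a similar way for \emph{nice} bases of Lie algebras, the analogue of free bases (see also \cite{DG}). Finally, it is classical to study a matrix with constant row and column sums through the all-ones vector and the sum-zero hyperplane.

\subsubsection*{Motivation}

Free supports make it possible to read off points of a moment polytope from combinatorial data \cite{Sjamaar,Franz}. Christandl, Vrana and Zuiddam~\cite{CVZ} showed that the quantum functionals agree with Strassen's support functionals on free tensors, and Sakabe, Do\u{g}an and Walter~\cite{SDW} have since proved this for all complex tensors. Recognizing freeness is a separate problem. Tight tensors are characterized by their stabilizers, whereas a comparable description of free tensors is reported as unknown in \cite[Rem.~5.24]{computing}. Theorem~\ref{thm:criterion} supplies an obstruction that can be checked by inspection, also in positive characteristic.

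\subsubsection*{Organization of the paper}

Section~\ref{sec:matrices} translates freeness into matrix language and proves a counting lemma. Theorem~\ref{thm:criterion} is proved in Section~\ref{sec:criterion}. In Section~\ref{sec:explicit} we deduce Theorem~\ref{thm:main} and give examples in further formats.

\section{Matrices of linear forms and free supports}\label{sec:matrices}

\subsubsection*{Notation}

Throughout, $[n]=\{1,\dots,n\}$, the $e_i$ are standard basis vectors, and $\one$ is an all-ones vector. We identify $S\in\F^n\ot\F^n\ot\F^m$ with the $n\times n$ matrix $M_S$ that has the linear form $\sum_kS_{i,j,k}x_k$ in row $j$ and column $n+1-i$. For the tensor $T$ this gives \eqref{eq:MT}. Determinants are taken in the polynomial ring $\F[x_1,\dots,x_m]$, and $M(q)$ is the scalar matrix obtained by evaluating $M$ at $q\in\F^m$.

\subsubsection*{Free matrices}

\begin{definition}[Free matrix]
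Let $z=(z_1,\dots,z_m)$ be a basis of the space of linear forms. A matrix is \emph{$z$-free} if each entry is a scalar multiple of a single $z_k$, and no $z_k$ occurs in two non-zero entries of the same row or column.
\end{definition}

Changing the first two bases of $S$ multiplies $M_S$ on the left and right by invertible scalar matrices. Changing the third amounts to expanding the entries in another basis of linear forms. Hence $S$ is free if and only if $PM_SQ^{-1}$ is $z$-free for some $P,Q\in\GL_n(\F)$ and some basis $z$.

\begin{lemma}\label{lem:count}
Let $N$ be a $z$-free square matrix with $\det N\neq0$. Suppose that
\[
N(e_1+\dots+e_s)=\ell\cdot(e_1+\dots+e_r)
\]
for a linear form $\ell\neq0$ and some $r,s\geq1$. Then $r=s$ and
$N=\left[\begin{smallmatrix}B&*\\0&*\end{smallmatrix}\right]$,
where $B$ is an $s\times s$ matrix all of whose row sums and column sums equal $\ell$.
\end{lemma}

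\begin{proof}
Write $\ell=\sum_k\lambda_kz_k$, and call the non-zero summands the \emph{terms} of $\ell$. Consider the first $s$ columns of $N$. There the first $r$ rows sum to $\ell$ and the other rows sum to $0$. The non-zero entries of a row involve distinct $z_k$, so nothing cancels in these sums. Thus all entries below the top $r\times s$ block $B$ vanish, and the non-zero entries of each row of $B$ are exactly the terms of $\ell$.

Since $\det N\neq0$, we have $s\leq r$. Each term of $\ell$ occurs $r$ times in $B$, in distinct columns, so $r\leq s$. Hence $r=s$, and each term occurs exactly once in every column of $B$.
\end{proof}

\section{A triangular criterion for non-freeness}\label{sec:criterion}

We apply Lemma~\ref{lem:count} to the first column of $M$, and use the point $q$ to show that the block $B$ consists of a single entry.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
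Let $N=PMQ^{-1}$ be $z$-free. We show by induction on $n$ that every $\ell_j$ is a multiple of some $z_k$, the case $n=0$ being empty. This suffices, since the $\ell_j$ are non-zero and pairwise non-proportional.

From $Me_1=\ell_1e_1$ we get $NQe_1=\ell_1Pe_1$. Permuting and rescaling the rows and columns of $N$ keeps it $z$-free, so we may assume that
\[
Qe_1=e_1+\dots+e_s,\qquad Pe_1=e_1+\dots+e_r.
\]
Since $\det N$ is a non-zero scalar multiple of $\ell_1\cdots\ell_n$, Lemma~\ref{lem:count} applies. It gives $r=s$ and
\begin{equation}\label{eq:block}
N=\begin{bmatrix}B&*\\0&*\end{bmatrix},\qquad B\one=\ell_1\one,\qquad \one^\top B=\ell_1\one^\top .
\end{equation}

We claim that $s=1$. By the last equation, the coefficient matrices of $B$ preserve the hyperplane $H=\{v\in\F^s\mid\one^\top v=0\}$, and $B$ acts as $\ell_1$ on $\F^s/H$. Therefore $\det B=\ell_1f$, where $f=\det(B|_H)$ is homogeneous of degree $s-1$. As $\det B$ divides $\det N$,
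\begin{equation}\label{eq:divides}
f\text{ divides }\ell_2\cdots\ell_n.
\end{equation}
We have $\one\notin H$. (This is clear in characteristic zero. In general, $\one\in H$ and $B\one=\ell_1\one$ would make $\ell_1$ a factor of $f$, contradicting \eqref{eq:divides}.) Now $M(q)$ is strictly upper triangular with no zero on its superdiagonal, so its kernel is one-dimensional. The same then holds for $N(q)$, and \eqref{eq:block} shows that $\ker B(q)$ is spanned by $\one$. Hence $B(q)$ is injective on $H$, that is, $f(q)\neq0$. But all the $\ell_j$ vanish at $q$, so \eqref{eq:divides} forces $f$ to be constant. This proves the claim.

It follows that $\ell_1=N_{1,1}$ is a multiple of some $z_k$, and that $Pe_1=Qe_1=e_1$. Thus $P$, $Q$ and $M$ are all block upper triangular with diagonal blocks of sizes $1$ and $n-1$. Deleting the first row and column of each matrix gives $N'=P'M'(Q')^{-1}$. Here $N'$ is $z$-free, and $M'$ satisfies the hypotheses with the same $q$. By induction, each of $\ell_2,\dots,\ell_n$ is a multiple of some $z_k$ too.
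\end{proof}

\begin{remark}
The diagonal entries must be non-proportional, as the free matrix $\left[\begin{smallmatrix}x_1&x_2\\0&x_1\end{smallmatrix}\right]$ shows. The hypothesis on $q$ cannot be dropped either. If $C$ is the permutation matrix of an $n$-cycle, then $x_1I+x_2C$ is free. Over $\C$ it is equivalent to the diagonal matrix with entries $x_1+\zeta x_2$, where $\zeta^n=1$, and these are linearly dependent for $n\geq3$.
\end{remark}

\section{Explicit non-free tensors over every field}\label{sec:explicit}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The diagonal entries of \eqref{eq:MT} are non-zero and linearly dependent, and they are pairwise non-proportional because $n\geq3$. At $q=e_n$ they all vanish, while every superdiagonal entry equals $1$. By Theorem~\ref{thm:criterion}, $T$ is not free.

Now let $S$ vanish outside $\Gamma_n$. Then $M_S$ is upper bidiagonal, with linear forms $\ell_1,\dots,\ell_n$ in $x_1,\dots,x_{n-1}$ on the diagonal and $a_1x_n,\dots,a_{n-1}x_n$ on the superdiagonal. Assume that all $a_j$ are non-zero and that any $n-1$ of the $\ell_j$ are linearly independent. These conditions define a Zariski-open set, and it contains $T$. They imply that $\ell_n=\sum_{j<n}c_j\ell_j$ with all $c_j\neq0$, and that the forms $z_j=c_j\ell_j$ for $j<n$, together with $z_n=x_n$, are a basis.

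Multiply row $j$ by $c_j$ for each $j<n$. The diagonal becomes $z_1,\dots,z_{n-1},z_1+\dots+z_{n-1}$, and the superdiagonal entries become $c_ja_jz_n$. Then apply $X\mapsto DXD^{-1}$, where $D=\diag(d_1,\dots,d_n)$ with $d_1=1$ and $d_{j+1}=c_ja_jd_j$. This fixes the diagonal and turns every superdiagonal entry into $z_n$. The result is \eqref{eq:MT} in the variables $z$, so $S$ is equivalent to $T$.
\end{proof}

The criterion also gives examples with as few as three slices. Recall that a tensor is \emph{concise} if its slices in each of the three directions are linearly independent.

\begin{corollary}
Let $3\leq m\leq n$ and let $t_1,\dots,t_n\in\F$ be distinct. The upper bidiagonal matrix with diagonal entries $\ell_j=\sum_{k=1}^{m-1}t_j^{k-1}x_k$ and all superdiagonal entries equal to $x_m$ defines a concise non-free tensor in $\F^n\ot\F^n\ot\F^m$.
\end{corollary}

\begin{proof}
The forms $\ell_j=x_1+t_jx_2+\cdots$ are pairwise non-proportional, and they are linearly dependent because $n>m-1$. Theorem~\ref{thm:criterion} with $q=e_m$ shows that the tensor is not free. It is concise in the first two directions because the determinant is non-zero. It is concise in the third because, by the Vandermonde determinant, the entries span all linear forms.
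\end{proof}

\end{document}
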